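\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usetikzlibrary{arrows,automata}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\vc}{vc}
\DeclareMathOperator{\bin}{bin}

\title{Computing the Finite-State Complexity of a String Is NP-Complete, and the State-Size Hierarchy Is Strict}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Finite-state complexity, introduced by Calude, Salomaa and Roblot [DCFS 2010, TCS 2011], is a computable analogue of Kolmogorov complexity. A string is described by a finite transducer, whose transitions output arbitrary strings, together with an input on which the transducer prints it. Calude, Salomaa and Roblot asked whether the size of a shortest description is NP-hard to compute, either for their standard encoding of transducers or for any polynomial-time encoding at all. They also conjectured that every level of the associated state-size hierarchy is strict.

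In the first part of the paper, we answer the question. Deciding whether a binary string has a description of a given size is NP-complete for the standard encoding, and approximating the minimum size within any factor smaller than $991/990$ is NP-hard. Both hardness results extend to every encoding that spends, up to lower-order terms, a fixed number of bits on each output character.

In the second part of the paper, we prove the conjecture: for every $n \ge 1$, there exists a string all of whose minimal descriptions have exactly $n$ states.

\medskip
\noindent\textbf{Keywords:} Finite-state complexity, transducers, NP-completeness, data compression, state-size hierarchy.
\end{abstract}

\section{Introduction}\label{sec:intro}

The Kolmogorov complexity of a string is the length of a shortest program that prints it. Since this quantity is not computable, several authors have replaced programs with weaker devices, such as context-free grammars~\cite{charikar} and finite automata~\cite{shallitwang}. In 2010, Calude, Salomaa and Roblot~\cite{csr10,csr11} proposed to use \emph{finite transducers}. At every step, a transducer reads one bit, changes state, and writes a possibly empty string. A \emph{description} of a binary string $x$ consists of a transducer $T$ and an input $p$ on which $T$ writes $x$. Its size is the length of the encoding of $T$ plus the length of $p$, and the \emph{finite-state complexity} $C(x)$ is the minimum size of a description of $x$.

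Unless stated otherwise, transducers are written in the \emph{standard encoding} of~\cite{csr10}, which spends two bits on every output character. For example, the string $0^{2L^2}$ has a description of size $4L+4$, in which a one-state transducer follows a loop with output $0^L$ exactly $2L$ times.

Finite-state complexity is computable, because the transducer that copies its input bounds the size of the descriptions that must be examined. The natural question is whether it can be computed \emph{efficiently}. Calude, Salomaa and Roblot~\cite[Section~3]{csr10} asked whether computing $C$ is NP-hard. More generally, they asked whether there exists any polynomial-time encoding $S$ for which the corresponding function $C_S$ is NP-hard to compute. To the best of our knowledge, both questions have remained open.

Several neighboring problems are known to be hard. Finding a smallest finite-state machine consistent with given inputs and outputs is NP-hard~\cite{angluin}, even for a single input-output pair over fixed alphabets~\cite{hamza,dumitru}. These reductions use the prescribed input to steer the machine, whereas in our problem the input is part of the solution. Closer to our setting, Storer and Szymanski~\cite{storer} proved that optimal compression by textual substitution is NP-hard, and Charikar et al.~\cite{charikar} proved that the smallest grammar problem is APX-hard (see~\cite{casel} for fixed alphabets). These results are obtained from the vertex cover problem, and we will start from the same problem. However, a dictionary entry or a nonterminal can be invoked from anywhere at the same price. A string stored in a transducer belongs to one transition, with one source and one target, so the price of using it depends on which other transitions are nearby.

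We will turn this difference into the source of hardness. Our result applies to all \emph{listing encodings} (Definition~\ref{def:listing}), a class that contains the standard encoding.

\begin{thm}[Hardness of finite-state complexity]\label{thm:hardintro}
Let $S$ be a listing encoding.
\begin{enumerate}
\item Given $x \in \{0,1\}^*$ and an integer $K$, it is NP-hard to decide whether $C_S(x) \le K$. If $S$ is a polynomial-time encoding, the problem is NP-complete.
\item For every $\gamma < 991/990$, it is NP-hard to approximate $C_S(x)$ within a factor $\gamma$.
\end{enumerate}
In particular, computing $C$ is NP-hard, and $C$ admits no polynomial-time approximation scheme unless $\mathrm{P}=\mathrm{NP}$.
\end{thm}

Here is the intuition. Every edge of a graph receives a long block, and every vertex receives the concatenation of the blocks of its edges. The string $x$ repeats each vertex word many times and each single block far fewer times. A vertex word can be written by one loop, or by a cycle with one transition per block. The cycle consumes more input bits, but its transitions can also write the single blocks, and the balance is in its favor by exactly one unit. Two adjacent vertices cannot both collect this unit. They would have to share the transition of their common edge, and after this transition three different continuations would be needed, while a state has only two outgoing transitions. The vertices that do not collect the unit thus form a vertex cover.

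In the second part of the paper, we study the number of states. Let $\mathcal{L}_{\le n}$ be the set of all strings that have a minimal description with at most $n$ states in the standard encoding. The main result of~\cite{csr10} is that the \emph{state-size hierarchy} $\mathcal{L}_{\le 1} \subseteq \mathcal{L}_{\le 2} \subseteq \cdots$ is infinite. The same paper shows that every level is strict for some specially designed encodings, and conjectures that this is also true for the standard one~\cite[Section~4]{csr10}. We prove the conjecture.

\begin{thm}[Strictness of the state-size hierarchy]\label{thm:hierintro}
For every $n \ge 1$, there exists a binary string all of whose minimal descriptions have exactly $n$ states. In particular, $\mathcal{L}_{\le n} \subsetneq \mathcal{L}_{\le n+1}$ for every $n \ge 1$.
\end{thm}

\section{Preliminaries}\label{sec:prelim}

All strings are binary, $\epsilon$ is the empty string, $\bin(j)$ is the binary representation of $j \ge 1$, and logarithms are in base $2$. We first recall the definitions of~\cite{csr10}.

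\begin{defi}
A \emph{transducer} $T$ with $N$ states is a function
\[
\Delta : \{1,\dots,N\} \times \{0,1\} \to \{1,\dots,N\} \times \{0,1\}^*.
\]
If $\Delta(q,a)=(q',v)$, the pair $(q,a)$ is a \emph{transition} with \emph{source} $q$, \emph{target} $q'$ and \emph{output} $v$. It is a \emph{loop} if $q=q'$. We denote by $\|T\|$ the total length of the outputs of all $2N$ transitions. On input $p$, the transducer starts from state $1$ and follows one transition for every bit of $p$. The concatenation of the outputs of these transitions is denoted by $T(p)$.
\end{defi}

An \emph{encoding} $S$ associates a transducer $T_\sigma$ with every string $\sigma$ in some set of codes, in such a way that every transducer has a code. It is a \emph{polynomial-time encoding} if we can recognize codes and compute $T_\sigma$ from $\sigma$ in polynomial time. A \emph{description} of $x$ is a pair $(\sigma,p)$ such that $T_\sigma(p)=x$, and
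\[
C_S(x)=\min\{\,|\sigma|+|p| \;:\; T_\sigma(p)=x\,\}.
\]
A description that attains the minimum is \emph{minimal}.

The standard encoding is a polynomial-time encoding that lists the transitions one after another. A transition with output $v$ and target $j$ takes $2|v|+2$ bits, plus $2|\bin(j)|$ bits if it is not a loop. Hence, the standard code $\sigma$ of a transducer $T$ with $N$ states has length
\begin{equation}\label{eq:standard}
|\sigma| = 2\|T\| + 4N + 2\sum_{\tau \text{ not a loop}} |\bin(\text{target of }\tau)|,
\end{equation}
where the sum ranges over transitions. We will need no other detail of this encoding. For our hardness results, much less is sufficient.

\begin{defi}\label{def:listing}
An encoding is a \emph{listing encoding} if there exist an integer $c \ge 1$, called the \emph{rate}, and a polynomial $P$ such that, for every transducer $T$ with $N$ states, (i) every code of $T$ has length at least $c\|T\|$, and (ii) some code of $T$ has length at most $c\|T\| + P(N)\log(\|T\|+2)$.
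\end{defi}

By Equation~\ref{eq:standard}, the standard encoding is a listing encoding of rate $2$. If every output is written verbatim after a self-delimiting code for its length, we obtain a listing encoding of rate $1$.

Let us introduce some terminology for computations. Assume that $T(p)=x$. The computation consists of $|p|$ \emph{steps}. Every step uses a transition and writes a possibly empty interval of $x$, called its \emph{phrase}. Our strings will be concatenations of nonempty intervals, called \emph{regions}. A step is \emph{internal} to a region $Z$ if some character of $Z$ is written before the step and some character of $Z$ is written after it.

\begin{rem}\label{rem:internal}
A step is internal to at most one region, and its phrase is then contained in that region. The steps internal to $Z$ are consecutive in the computation. At most two other steps write characters of $Z$, namely, those that write its first and its last character.
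\end{rem}

To simulate a large alphabet, we use a simple comma-free code. For $k \ge 1$, a \emph{record} of length $w=2k+3$ is a string of the form $110\,b_1 0\, b_2 0 \cdots b_k 0$, with $b_1,\dots,b_k \in \{0,1\}$.

\begin{lem}\label{lem:records}
In any string, two distinct occurrences of records of length $w$ are disjoint. In particular, in a concatenation of records of length $w$, the only occurrences of such records are the terms of the concatenation.
\end{lem}

\begin{proof}
A record contains $11$ only at its beginning, and it ends with $0$. Hence no record can start at a position of another record other than the first. For the second claim, note that every occurrence intersects some term of the concatenation, so it coincides with that term.
\end{proof}

All graphs are finite, simple and undirected, and $\vc(G)$ is the minimum size of a vertex cover of $G$. Computing $\vc(G)$ is APX-hard on $3$-regular graphs~\cite{alimonti}. We will use the following quantitative version, due to Chleb\'ik and Chleb\'ikov\'a.

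\begin{thm}[\cite{chlebik}]\label{thm:vc}
For every $\gamma<100/99$, it is NP-hard to approximate $\vc(G)$ within a factor $\gamma$ on $3$-regular graphs. In particular, it is NP-hard to decide whether $\vc(G) \le k$ for a given $3$-regular graph $G$ and integer $k$.
\end{thm}

\section{Finite-State Complexity: NP-Completeness and Inapproximability}\label{sec:hard}

In this section, we prove Theorem~\ref{thm:hardintro}. We fix a listing encoding $S$, with rate $c$ and polynomial $P$.

\subsection{The String of a Graph}

Let $G=(V,E)$ be a graph with $n$ vertices and $m$ edges in which every vertex has degree at least $2$. In particular, $n \le m$. For every $u \in V$, let $E_u$ be the set of edges incident to $u$, and let $d_u=|E_u|$. Throughout the section, asymptotic notation refers to $m \to \infty$, the implied constants depend only on $S$, and we assume that $m$ is sufficiently large.

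Let $\ell=m^{5+\deg P}$ and $L=\ell^2$. We assign distinct records $\langle e,i\rangle$, all of length $w=2\lceil \log (mL)\rceil+3$, to the pairs $(e,i) \in E \times \{1,\dots,L\}$. Define
\[
U=cwL, \qquad R=m^2w\ell .
\]

\begin{defi}\label{def:string}
For every $e \in E$, the \emph{block} of $e$ is
\[
A_e=\langle e,1\rangle\langle e,2\rangle\cdots\langle e,L\rangle .
\]
For every $u \in V$, let $W_u$ be the concatenation of the $d_u$ blocks $A_e$ with $e \in E_u$, in some fixed order. The string $x_G$ is the concatenation, in some fixed order, of the following $n+m$ regions:
\[
Z_u=(W_u)^{U} \quad (u \in V), \qquad\qquad Z_e=(A_e)^{R} \quad (e \in E).
\]
\end{defi}

The string $x_G$ can be computed in polynomial time. The number $U$ will be our unit of cost. It is the price of storing one block in a transducer, and it is also the price of one step for every repetition of a vertex word. The number $R$ is too small to affect the size of a good description, but large enough to constrain its transitions. We will show that
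\[
C_S(x_G)=\bigl(3m+\vc(G)+o(1)\bigr)\,U.
\]

\subsection{From Vertex Covers to Descriptions}

Let us start with the upper bound (see Figure~\ref{fig:gadget}).

\begin{figure}[h!]
\centering
\begin{tikzpicture}[->,>=stealth',semithick,auto]
\node[state] (a) at (0,0) {};
\draw (a) edge[loop above] node {$0/A_eA_fA_g$} (a);
\node[state] (b) at (4,0) {};
\node[state] (c) at (5.5,1.8) {};
\node[state] (d) at (7,0) {};
\draw (b) edge node {$0/A_e$} (c);
\draw (c) edge node {$0/A_f$} (d);
\draw (d) edge node {$0/A_g$} (b);
\end{tikzpicture}
\caption{The two ways of writing powers of $W_u=A_eA_fA_g$. \emph{Left:} $u$ is in the vertex cover. \emph{Right:} $u$ is not in the vertex cover. The transitions that read $1$ have empty output and are not shown.}
\label{fig:gadget}
\end{figure}

\begin{lem}\label{lem:upper}
We have $C_S(x_G) \le (3m+\vc(G))U+o(U)$.
\end{lem}

\begin{proof}
Let $I$ be the complement of a minimum vertex cover, and let $D=\sum_{u \in I} d_u$. Since $I$ is independent, exactly $D$ edges have an endpoint in $I$. We first define the states of a transducer $T$ and the transitions that read $0$.
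\begin{itemize}
\item For every $u \in V \setminus I$, we create one state, with a loop whose output is $W_u$.
\item For every $u \in I$, we create a cycle of $d_u$ states whose transitions output the blocks of $W_u$, in order.
\item For every edge $e$ with no endpoint in $I$, we create one state, with a loop whose output is $A_e$.
\end{itemize}
The transitions that read $1$ have empty output and form a single cycle through all the states. The initial state is arbitrary.

The outputs contain $2m+(m-D)$ blocks in total, so $T$ has at most $3m$ states and $c\|T\|=(3m-D)U$. By Definition~\ref{def:listing}, $T$ has a code of length $(3m-D)U+o(U)$.

We now build the input. From every state, we can reach any other state in fewer than $3m$ steps without writing anything. After moving to the appropriate state, we write $Z_u$ in $U$ steps if $u \notin I$, and in $d_uU$ steps if $u \in I$. For every $e \in E$, some transition has output exactly $A_e$, so we can write $Z_e$ in at most $3mR$ steps. The input has length at most
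\[
(n-|I|)U+DU+3mn+3m^2R=(\vc(G)+D)U+o(U),
\]
because $3m^2R=3m^4w\ell$ and $\ell \ge m^5$. The conclusion follows by adding the two lengths.
\end{proof}

\subsection{From Descriptions to Vertex Covers}

The lower bound requires more work. An arbitrary transducer may cut blocks at any position, store overlapping pieces, and treat different repetitions of the same word differently.

\begin{lem}\label{lem:lower}
We have $C_S(x_G) \ge (3m+\vc(G))U-o(U)$.
\end{lem}

Fix a minimal description of $x_G$, with transducer $T$ and input $p$. By Definition~\ref{def:listing} and Lemma~\ref{lem:upper},
\begin{equation}\label{eq:size}
c\|T\|+|p| \le C_S(x_G) \le 5mU.
\end{equation}
We divide the proof of Lemma~\ref{lem:lower} into four steps.
\begin{itemize}
\item In the first step, we select one record in every block, so that we can count blocks instead of characters.
\item In the second step, we bound the cost of every vertex region separately.
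\item In the third step, we show that two adjacent cheap vertices cause an additional cost.
\item In the fourth step, we add up the costs and extract a vertex cover.
\end{itemize}

\subsubsection{Step 1: choosing the marks}

We average over all possible offsets, in the spirit of the shifting technique~\cite{hochbaum}. An occurrence of a record in $x_G$ is \emph{split} if it is not contained in a single phrase. For every $1 \le i \le L$, consider the records $\langle e,i\rangle$ with $e \in E$. Let $\mu_i$ be the total number of their occurrences in the outputs of the transitions of $T$, and let $\beta_i$ be the number of their split occurrences in $x_G$.

By Lemma~\ref{lem:records}, we have $\sum_i \mu_i \le \|T\|/w$. Moreover, $\sum_i \beta_i \le |p|$, because some phrase ends strictly inside every split occurrence. Consequently,
\[
\frac1L\sum_{i=1}^{L}(U\mu_i+\ell\beta_i) \le c\|T\|+\frac{|p|}{\ell}.
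\]
Fix an index $\theta$ whose term is at most the average, and let $M=\mu_\theta$ and $B=\beta_\theta$. By Equation~\ref{eq:size}, we have $UM+\ell B \le 5mU$, so $M \le 5m$ and $B=O(mw\ell)$. We also have $|p|/\ell=o(U)$, so
\begin{equation}\label{eq:marks}
C_S(x_G) \ge c\|T\|+|p| \ge UM+|p|-o(U).
\end{equation}

An occurrence of $\langle e,\theta\rangle$, in $x_G$ or in the output of a transition, is called an \emph{$e$-mark}, or simply a \emph{mark}. By Lemma~\ref{lem:records}, the marks of $x_G$ are exactly one per block. Thus $Z_e$ contains $R$ marks, all of which are $e$-marks. The region $Z_u$ contains exactly $U$ $e$-marks for every $e \in E_u$, and no other marks. Since $d_u \ge 2$, consecutive marks of $Z_u$ belong to distinct edges.

Let $\eta=B+2M$. No phrase contains more than $M$ marks. By Remark~\ref{rem:internal}, we obtain the following property:
\begin{equation}\label{eq:captured}
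\text{in every region, all but at most $\eta$ marks lie in phrases of internal steps.}
\end{equation}
Since $\eta=O(mw\ell)$, we have $R \ge \eta+2$ and $m\eta=o(U)$.

\subsubsection{Step 2: the cost of a vertex}

Let us distribute the marks stored in $T$ among the edges and the vertices.
\begin{itemize}
\item For every $e \in E$, let $\mathcal{T}_e$ be the set of all transitions whose output contains at least one $e$-mark and no mark of any other edge.
\item For every $u \in V$, let $\mathcal{T}_u$ be the set of all transitions whose output contains at least two marks and that are used by some step internal to $Z_u$.
\end{itemize}
The first two marks in the output of a transition in $\mathcal{T}_u$ belong to distinct edges of $E_u$. These edges determine $u$, because $G$ is simple. Hence the $m+n$ sets just defined are pairwise disjoint.

Let $M_e$ and $M_u$ be the total number of marks in the outputs of the transitions in $\mathcal{T}_e$ and $\mathcal{T}_u$, respectively. Let $t_u$ be the number of steps internal to $Z_u$. Then,
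\begin{equation}\label{eq:distribute}
UM+|p| \ge \sum_{e \in E} UM_e+\sum_{u \in V}(UM_u+t_u).
\end{equation}
By applying Property~\ref{eq:captured} to $Z_e$, we obtain $M_e \ge 1$ for every $e \in E$.

We say that $u$ is \emph{cheap} if $\mathcal{T}_u=\emptyset$. In this case, let $s_u$ be the number of steps internal to $Z_u$ whose phrases contain no mark.

\begin{lem}\label{lem:vertex}
Let $u \in V$.
\begin{enumerate}
\item If $u$ is cheap, then $t_u \ge d_uU+s_u-\eta$.
\item If $u$ is not cheap, then $UM_u+t_u \ge (d_u+1)U-\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
By Property~\ref{eq:captured}, the phrases of the steps internal to $Z_u$ contain at least $d_uU-\eta$ marks.
\begin{enumerate}
\item Each of these phrases contains at most one mark, and $s_u$ of them contain none.
\item Let $k_1,\dots,k_j$ be the numbers of marks in the outputs of the transitions in $\mathcal{T}_u$. We have $j \ge 1$ and $k_1+\dots+k_j=M_u$. Each of these transitions is used by at most $U$ steps internal to $Z_u$. Indeed, its output contains an $e$-mark for some edge $e$, different steps write different marks, and $Z_u$ contains only $U$ $e$-marks. Every other internal step writes at most one mark, so
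\[
d_uU-\eta \le t_u+\sum_{i=1}^{j}(k_i-1)U = t_u+UM_u-jU. \qedhere
\]
\end{enumerate}
\end{proof}

\subsubsection{Step 3: adjacent cheap vertices}

The next lemma is the heart of the reduction. It is here that we use the fact that a state has only two outgoing transitions.

\begin{lem}\label{lem:conflict}
Let $e \in E$ be such that both endpoints of $e$ are cheap and $M_e=1$. Then, for some endpoint $u$ of $e$, at least $U-2\eta$ steps internal to $Z_u$ write no mark and immediately follow a step whose only mark is an $e$-mark.
\end{lem}

\begin{proof}
Let $e=\{u,v\}$. Since $M_e=1$, the set $\mathcal{T}_e$ consists of a single transition $\tau$, whose output contains exactly one mark. Let $q$ be the target of $\tau$.

By Property~\ref{eq:captured} and $R \ge \eta+2$, at least two steps internal to $Z_e$ write a mark, and they use $\tau$. The step immediately after the first of them is also internal to $Z_e$. Hence, some transition leaving $q$ contains no mark other than $e$-marks.

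Only one more transition leaves $q$, and the sets $E_u \setminus \{e\}$ and $E_v \setminus \{e\}$ are disjoint. Up to exchanging $u$ and $v$, we can therefore assume the following: no transition leaving $q$ contains exactly one mark with this mark belonging to an edge of $E_u \setminus \{e\}$.

Since $u$ is cheap, every step internal to $Z_u$ writes at most one mark. Hence every such step that writes an $e$-mark uses $\tau$. By Property~\ref{eq:captured}, there are at least $U-\eta$ of these steps, and all of them except possibly one are followed by another step internal to $Z_u$. This following step starts from $q$, so by our assumption it writes either no mark or an $e$-mark.

In the second case, two adjacent phrases contain two $e$-marks of $Z_u$ and no other mark. Between these two marks there is a mark of another edge, and it must be split by the boundary between the two phrases. Different boundaries split different marks, because each of the two phrases contains a whole $e$-mark. Thus the second case occurs at most $B$ times. The first case occurs at least $U-\eta-1-B \ge U-2\eta$ times, where we used $M \ge 1$.
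\end{proof}

\subsubsection{Step 4: extracting a vertex cover}

Let $I$ be the set of all cheap vertices, and let $F$ be the set of all edges with both endpoints in $I$. Write $F=F_1 \cup F_2$, where $F_1$ contains the edges with $M_e=1$ and $F_2$ contains those with $M_e \ge 2$. Then,
\[
\sum_{e \in E} UM_e \ge (m+|F_2|)U.
\]
The steps that Lemma~\ref{lem:conflict} provides for different edges of $F_1$ are different, because the preceding step determines the edge. Hence
\[
\sum_{u \in I} s_u \ge |F_1|(U-2\eta).
\]
By Lemma~\ref{lem:vertex} and $\sum_u d_u=2m$, we obtain
\[
\sum_{u \in V}(UM_u+t_u) \ge \bigl(2m+(n-|I|)+|F_1|\bigr)U-(n+2m)\eta .
\]
We know that $(n+2m)\eta=o(U)$, so Equations~\ref{eq:marks} and~\ref{eq:distribute} yield
\[
C_S(x_G) \ge \bigl(3m+(n-|I|)+|F|\bigr)U-o(U).
\]
By adding to $V \setminus I$ one endpoint of every edge in $F$, we obtain a vertex cover. Thus $(n-|I|)+|F| \ge \vc(G)$, and the proof of Lemma~\ref{lem:lower} is complete. \qed

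\subsection{The Hardness Theorem}

We now combine the two bounds.

\begin{proof}[Proof of Theorem~\ref{thm:hardintro}]
Let $G$ be a $3$-regular graph with $m$ edges. By Lemma~\ref{lem:upper} and Lemma~\ref{lem:lower}, there exists a constant $m_0$, depending only on $S$, such that for $m \ge m_0$ we have
\begin{equation}\label{eq:main}
\left|\frac{C_S(x_G)}{U}-3m-\vc(G)\right| \le \frac14 .
\end{equation}
Graphs of bounded size can be handled by exhaustive search.
\begin{enumerate}
\item By Equation~\ref{eq:main}, we have $\vc(G) \le k$ if and only if $C_S(x_G) \le (3m+k)U+\lfloor U/2\rfloor$. Hence the problem is NP-hard by Theorem~\ref{thm:vc}.

Now assume that $S$ is a polynomial-time encoding. The one-state transducer that copies its input shows that $C_S(x) \le |x|+O(1)$. We can then guess a minimal description and verify it in polynomial time, so the problem is in NP.

\item Let $\gamma=1+\delta$, with $0 \le \delta<1/990$. Assume that we are given a number $a$ such that $C_S(x_G) \le a \le \gamma\, C_S(x_G)$, and let $y=a/U-3m+1/4$. Every vertex covers three edges, so $m \le 3\vc(G)$. By Equation~\ref{eq:main},
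\[
\vc(G) \le y \le \vc(G)+\delta\bigl(3m+\vc(G)\bigr)+1 \le (1+10\delta)\vc(G)+1 .
\]
Fix $\gamma'$ such that $1+10\delta<\gamma'<100/99$. Since $\vc(G) \ge m/3$, for sufficiently large $m$ the number $y$ approximates $\vc(G)$ within a factor $\gamma'$. The conclusion follows from Theorem~\ref{thm:vc}. \qedhere
\end{enumerate}
\end{proof}

\begin{rem}
The proof of Lemma~\ref{lem:lower} never charges for the states of $T$, and the transducer in Lemma~\ref{lem:upper} has at most $3m$ states. This is why the result does not depend on how states are represented. In particular, it is already NP-hard to minimize $c\|T\|+|p|$ subject to $T(p)=x$.
\end{rem}

\section{Finite-State Complexity: The State-Size Hierarchy}\label{sec:hierarchy}

In this section, we prove Theorem~\ref{thm:hierintro}, and all descriptions use the standard encoding. As in the proof that the hierarchy is infinite~\cite[Section~4]{csr10}, we consider a concatenation of large powers of distinct strings, which can be written by a chain of loops. An estimate up to a constant factor is enough to exclude transducers with far too few states. To exclude a single additional state, we will determine the complexity of the string \emph{exactly}.

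For every $N \ge 1$, let
\[
h(N)=4N+2\sum_{j=2}^{N}|\bin(j)| .
\]
Note that $h(N+1) \ge h(N)+4$.

\begin{lem}\label{lem:names}
If $(\sigma,p)$ is a minimal description whose transducer $T$ has $N$ states, then $|\sigma| \ge 2\|T\|+h(N)$.
\end{lem}

\begin{proof}
Every state of $T$ is reachable from state $1$. Otherwise, we could delete the unreachable states and renumber the others in increasing order, and by Equation~\ref{eq:standard} we would obtain a shorter description. Hence each of the states $2,\dots,N$ is the target of a transition that is not a loop, and the claim follows from Equation~\ref{eq:standard}.
\end{proof}

Fix $n \ge 1$, let $k=n+1$, and choose distinct records $r_1,\dots,r_k$ of the same length $w$. For every positive multiple $L$ of $w$, define
\[
x_{n,L}=Z_1Z_2\cdots Z_k, \qquad \text{where } Z_i=r_i^{\,2L^2/w}.
\]
Every region $Z_i$ has length $2L^2$. Theorem~\ref{thm:hierintro} is an immediate consequence of the following result.

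\begin{thm}\label{thm:exact}
For every $n \ge 1$ and every sufficiently large multiple $L$ of $w$, we have
\[
C(x_{n,L})=4kL+(n-1)+h(n),
\]
and every minimal description of $x_{n,L}$ has exactly $n$ states.
\end{thm}

\begin{proof}
In this proof, asymptotic notation refers to $L \to \infty$, and the implied constants depend only on $n$ and $w$.

Consider the following transducer with $n$ states. For $1 \le i \le n$, state $i$ has a loop that reads $0$ and outputs $r_i^{L/w}$. For $i<n$, the transition that reads $1$ goes from $i$ to $i+1$ and has empty output. At state $n$, the transition that reads $1$ is a loop with output $r_k^{L/w}$. The code of this transducer has length $2kL+h(n)$. It writes $x_{n,L}$ in $2kL+(n-1)$ steps, by using each loop $2L$ times. This proves the upper bound.

Now fix a minimal description, with transducer $T$ and input $p$, and let $N$ be the number of states of $T$. By Lemma~\ref{lem:names},
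\begin{equation}\label{eq:budget}
2\|T\|+|p|+h(N) \le C(x_{n,L}) \le 4kL+(n-1)+h(n).
\end{equation}
In particular, $\|T\|=O(L)$ and $|p|=O(L)$. We proceed in three steps.

\medskip
\emph{Every region has one long transition.}
By Remark~\ref{rem:internal}, the steps internal to $Z_i$ write at least $2L^2-2\|T\|=2L^2-O(L)$ characters. Among the transitions used by these steps, let $\tau_i$ be one with the longest output, and let $\ell_i$ be the length of this output. Since $|p|=O(L)$ and $\ell_i \le \|T\|$, we have $\ell_i=\Theta(L)$. Moreover, at least $2L^2/\ell_i-O(1)=\Omega(L)$ steps are internal to $Z_i$.

The output of $\tau_i$ consists of a nonempty power of $r_i$, with fewer than $w$ additional characters on each side. By Lemma~\ref{lem:records}, whenever $\tau_i$ is used, this power is written inside $Z_i$. In particular, $\tau_1,\dots,\tau_k$ are pairwise distinct.

Let $b=\|T\|-\sum_i \ell_i$ and $\Phi=\sum_i 2L^2/\ell_i$. We have $2\ell_i+2L^2/\ell_i \ge 4L$ by the inequality of arithmetic and geometric means, so
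\begin{equation}\label{eq:amgm}
2\|T\|+\Phi \ge 4kL+2b .
\end{equation}
By counting the internal steps, we obtain $|p| \ge \Phi-O(1)$. Equations~\ref{eq:budget} and~\ref{eq:amgm} then imply $b=O(1)$.

\medskip
\emph{Every other step is almost entirely wasted.}
Call a step \emph{short} if it uses none of $\tau_1,\dots,\tau_k$, and let $s$ be the number of short steps. Give weight $1/\ell_i$ to every character of $Z_i$, so that the total weight of $x_{n,L}$ is $\Phi$. The weights of the phrases are bounded as follows.
\begin{itemize}
\item The phrase of a short step has length at most $b$, so it has weight $O(1/L)$.
\item A phrase written by $\tau_i$ and contained in $Z_i$ has weight $1$.
\item At most two phrases written by $\tau_i$ are not contained in $Z_i$. Each has fewer than $2w$ characters outside $Z_i$, so it has weight at most $1+O(1/L)$.
\end{itemize}
Consequently,
\[
\Phi \le |p|-s+O\bigl((s+1)/L\bigr).
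\]
Since $s \le |p|=O(L)$, the error term is $O(1)$, and Equations~\ref{eq:budget} and~\ref{eq:amgm} give $s=O(1)$. But then the error term is in fact $O(1/L)$. By Equation~\ref{eq:amgm}, we conclude
\begin{equation}\label{eq:sharp}
2\|T\|+|p| \ge 4kL+s-O(1/L).
\end{equation}

\medskip
\emph{The long transitions are loops.}
The $\Omega(L)$ steps internal to $Z_i$ are consecutive, and each of them either is short or uses $\tau_i$. Since $s=O(1)$, two consecutive steps use $\tau_i$. Hence $\tau_i$ is a loop, say at state $q_i$.

The computation uses $\tau_1,\dots,\tau_k$ in this order. If $q_i=q_j$ for some $i<j$, then both transitions leaving $q_i$ are loops, so the computation never leaves $q_i$ after reaching it. In this case, the distinct transitions $\tau_i,\tau_{i+1},\dots,\tau_k$ all leave $q_i$, which forces $(i,j)=(k-1,k)$. Therefore $q_1,\dots,q_n$ are pairwise distinct, and $N \ge n$.

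Visiting these $n$ states requires at least $n-1$ steps that do not use loops. Such steps are short, so $s \ge n-1$. By Equation~\ref{eq:sharp} and integrality, for sufficiently large $L$ we have
\[
2\|T\|+|p| \ge 4kL+(n-1).
\]
Equation~\ref{eq:budget} now gives $h(N) \le h(n)$. Thus $N=n$, and equality holds throughout Equation~\ref{eq:budget}.
\end{proof}

\section{Conclusions and Future Work}

We have shown that finite-state complexity is NP-hard to compute, and to approximate within some constant factor, for the standard encoding and for every other listing encoding. We have also shown that the state-size hierarchy of the standard encoding is strict at every level. Both proofs exploit the trade-off between storing long outputs and performing many steps, together with the fact that only two transitions leave a state.

We made no attempt to optimize the constant $991/990$, and we do not know whether $C$ can be approximated within some constant factor in polynomial time. In our reduction, the useful part of the input consists of long runs of the same bit. A stronger lower bound might come from strings for which the transducer must also capture the statistics of a sequence of phrases.

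Our reduction needs a growing number of states, so it leaves open the complexity of finding a shortest description when the number of states is fixed. Lastly, the strings of Theorem~\ref{thm:exact} were not chosen to be short, and our results do not answer the question of~\cite{csr10} on the asymptotic length of the shortest string that requires exactly $n$ states.

\begin{thebibliography}{99}

\bibitem{alimonti}
P.~Alimonti and V.~Kann.
Some APX-completeness results for cubic graphs.
\emph{Theoretical Computer Science}, 237:123--134, 2000.

\bibitem{angluin}
D.~Angluin.
On the complexity of minimum inference of regular sets.
\emph{Information and Control}, 39(3):337--350, 1978.

\bibitem{csr10}
C.~S.~Calude, K.~Salomaa, and T.~K.~Roblot.
Finite-state complexity and the size of transducers.
In \emph{Descriptional Complexity of Formal Systems (DCFS 2010)}, EPTCS 31, 2010. arXiv:1008.1667.

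\bibitem{csr11}
C.~S.~Calude, K.~Salomaa, and T.~K.~Roblot.
Finite state complexity.
\emph{Theoretical Computer Science}, 412(41):5668--5677, 2011.

\bibitem{casel}
K.~Casel, H.~Fernau, S.~Gaspers, B.~Gras, and M.~L.~Schmid.
On the complexity of the smallest grammar problem over fixed alphabets.
\emph{Theory of Computing Systems}, 65:344--409, 2021.

\bibitem{charikar}
M.~Charikar, E.~Lehman, D.~Liu, R.~Panigrahy, M.~Prabhakaran, A.~Sahai, and A.~Shelat.
The smallest grammar problem.
\emph{IEEE Transactions on Information Theory}, 51(7):2554--2576, 2005.

\bibitem{chlebik}
M.~Chleb\'ik and J.~Chleb\'ikov\'a.
Complexity of approximating bounded variants of optimization problems.
\emph{Theoretical Computer Science}, 354(3):320--338, 2006.

\bibitem{dumitru}
R.~C.~Dumitru, R.~Yoshinaka, and A.~Shinohara.
Learning deterministic finite-state machines from the prefixes of a single string is NP-complete.
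arXiv:2601.12621, 2026.

\bibitem{hamza}
J.~Hamza and V.~Kun\v{c}ak.
Minimal synthesis of string to string functions from examples.
arXiv:1710.09208, 2017.

\bibitem{hochbaum}
D.~S.~Hochbaum and W.~Maass.
Approximation schemes for covering and packing problems in image processing and VLSI.
\emph{Journal of the ACM}, 32(1):130--136, 1985.

\bibitem{shallitwang}
J.~Shallit and M.-W.~Wang.
Automatic complexity of strings.
\emph{Journal of Automata, Languages and Combinatorics}, 6(4):537--554, 2001.

\bibitem{storer}
J.~A.~Storer and T.~G.~Szymanski.
Data compression via textual substitution.
\emph{Journal of the ACM}, 29(4):928--951, 1982.

\end{thebibliography}

\end{document}
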